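\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\bfseries\centering}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\Large The Universal Law of Blow-up\\[0.5ex]
for a Nonlinear Point Scatterer in the Plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
Solutions of the Schr\"odinger equation in the plane with a focusing point nonlinearity $|q|^{p-1}q$ can blow up in finite time. The known proof is a virial argument, which does not describe the singularity. We determine the singularity for every $p>1$ and every blow-up solution whose initial regular part lies in $H^{1+\nu}$ for some $\nu>0$, with no assumption of size or symmetry. The charge $q$ satisfies $p|q(t)|^{p-1}=\log\frac1{T-t}-\gamma+o(1)$, where $\gamma$ is Euler's constant, and its phase converges. Up to this phase, all blow-up solutions have the same expansion to all orders in $1/\log(T-t)$. The field converges in $L^2$ to a limit with a universal singularity of order $|\log|x||^{p/(p-1)}$, and blow-up is stable under perturbation of the data. The proof projects the system onto the scatterer and uses the dissipation in the resulting memory term.
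}}

\vspace{3ex}
\hrule

\section{Introduction of the point-scatterer model}

A nonlinear scatterer much smaller than the wavelength can be idealized as a point. The surrounding field is then linear and can be eliminated. What remains is an equation for the scatterer alone, in which radiation appears as friction with memory. This point of view goes back to Lamb~\cite{Lamb}, and Figotin and Schenker~\cite{FS} developed its linear theory. Shipman and Venakides~\cite{SV} applied it to a Kerr resonator on a Schr\"odinger line. They subtract an explicit harmonic solution, project the deviation onto the resonator, and decide linear stability from the Laplace symbol of a dissipative kernel. We apply this scheme to a singular solution in place of a harmonic one, and we do not linearize.

Schr\"odinger equations with a point nonlinearity were studied by Adami and Teta~\cite{AT} on the line and by Adami, Dell'Antonio, Figari and Teta~\cite{ADFT} in space. In these dimensions the equation is scale invariant and has a critical power. On the line, Holmer and Liu~\cite{HL1,HL2} gave a lower bound on the blow-up rate, classified blow-up at minimal mass, and constructed self-similar solutions.

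In the plane there is no scale invariance, and the memory kernel gains only a logarithm of regularity. Carlone, Correggi and Tentarelli~\cite{CCT} proved well-posedness for $p\ge2$. Adami, Carlone, Correggi and Tentarelli~\cite{ACCT} then proved that regular localized data below an energy threshold blow up, and that this happens for every such $p$. See~\cite{Tent} for a survey. To our knowledge, neither the rate nor the form of the singularity has been found for any solution in the plane. We find both, for all blow-up solutions at once.

\smallskip
The model is
\begin{equation}\label{model}
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
 i\psi_t=-\Delta\psi-4\pi q(t)\,\delta(x),\quad x\in\R^2, & \text{(field)}\\
 \psi=\phi+q(t)\,G,\qquad \phi(0,t)=-f(q(t)), & \text{(scatterer)}
\end{array}
\end{equation}
in which $f(q)=|q|^{p-1}q$ with $p>1$, and $G=2K_0(|x|)$ solves $(1-\Delta)G=4\pi\delta$. The coefficient $q$ is called the \emph{charge}. A positive constant in front of $f$, or an added real linear term, can be removed by rescaling $x$, $t$ and $\psi$. We take data
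\[
 \psi_0=\phi_0+q_0G,\qquad \phi_0\in H^{1+\nu}(\R^2),\quad q_0\in\C,
\]
with any $\nu\in(0,1)$. This class contains the domain of the nonlinear Hamiltonian.

As in~\cite{CCT}, the solution is defined by
\begin{gather}
 \psi(t)=e^{it\Delta}\psi_0+4\pi i\int_0^t e^{i(t-t')\Delta}\delta\;q(t')\,dt',\label{field}\\
 q=\mathcal I*\big(f(q)+\tfrac{i\pi}2q+g\big),\qquad
 \mathcal I(t)=\int_0^\infty\frac{t^{y-1}}{\Gamma(y)}\,dy,\qquad g(t)=(e^{it\Delta}\psi_0)(0),\label{volterra}
\end{gather}
with convolution over $[0,t]$. We recall in section~\ref{sec:reduction} that \eqref{volterra} has a unique continuous solution on a maximal interval $[0,T)$, and that $q$ is unbounded if $T<\infty$. For $p\ge2$, \eqref{field} is the finite-energy solution of~\cite{CCT}. Our proofs use only \eqref{field} and \eqref{volterra}.

The main result, Theorem~\ref{thm:law}, implies that whenever $T<\infty$,
\[
 \boxed{\;T-t\,\sim\, e^{-\gamma}\,e^{-p|q(t)|^{p-1}}\qquad(t\to T).\;}
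\]
Section~\ref{sec:formal} derives this law formally, and section~\ref{sec:law} proves it. Section~\ref{sec:stability} proves that blow-up is stable (Theorem~\ref{thm:stable}). Section~\ref{sec:discussion} discusses the mechanism and the origins of the methods.

\section{Formal singular solutions of the model}\label{sec:formal}

\subsection{The equation at the scatterer}\label{sec:reduction}

The incident field at the origin is $g=g_0+q_0g_1$, where
\begin{equation}\label{incident}
 g_0(t)=\int_0^\infty e^{-i\omega t}A(\omega)\,d\omega,\qquad
 \int_0^\infty(1+\omega)^{1+\nu}|A|^2d\omega\le C\|\phi_0\|_{H^{1+\nu}}^2,
\end{equation}
and $g_1(t)=\int_0^\infty e^{-i\omega t}(1+\omega)^{-1}d\omega$. Here $4\pi A(\omega)$ is the mean of $\hat\phi_0$ on the circle of radius $\sqrt\omega$. In particular, $g_0\in H^{(1+\nu)/2}(\R)$. The function $g_1$ is smooth for $t>0$ and differs from $J(t)=-\gamma-\log t$ by a function continuous on $[0,\infty)$.

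The kernel $\mathcal I$ is locally integrable. The Laplace transforms of $\mathcal I$ and $J$ are $1/\log z$ and $(\log z)/z$, so $\mathcal I*J=1$ and $\mathcal I*g$ is continuous. Since $f$ is locally Lipschitz, the contraction principle gives a unique maximal continuous solution of \eqref{volterra}. It can be continued as long as it is bounded, and it depends continuously on $(\phi_0,q_0)$, uniformly on compact subintervals of $[0,T)$.

Extend $q$ by zero to $t<0$. Convolving \eqref{volterra} with $J$ and differentiating gives
\begin{equation}\label{charge}
 \Lambda q=f(q)+g\quad\text{on }(0,T),\qquad \Lambda u:=(J*u)'-\tfrac{i\pi}2u .
\end{equation}
The operator $\Lambda$ is causal, with Laplace symbol $\log z-i\pi/2$.

\begin{lemma}\label{lem:reg}
Let $\beta=\frac12+\frac\nu4$, $T'<T$ and $\varphi\in C_c^\infty(0,T')$. Then $\varphi q\in H^\beta(\R)$, with a bound that depends on the solution only through $\|\phi_0\|_{H^{1+\nu}}$ and $\sup_{[0,T']}|q|$.
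\end{lemma}

\begin{proof}
On all of $\R$,
\[
 \Lambda(\varphi q)=\varphi f(q)+\varphi g+\int_{0<t'<\min(t,T')}\frac{\varphi(t)-\varphi(t')}{t-t'}\,q(t')\,dt',
\]
and the last term is in $H^1(\R)$. Let $D_ru=u(\cdot+r)-u$ for small $r>0$, and let $L\ge1$ be a Lipschitz constant of $f$ on $q([0,T'])$. Then
\[
 \|\Lambda D_r(\varphi q)\|_2\le L\|D_r(\varphi q)\|_2+Cr^{(1+\nu)/2}.
\]
At frequencies of modulus above $e^{2L}$, the symbol of $\Lambda$ has modulus at least $2L$. The remaining frequencies contribute $O(r)$ to $\|D_r(\varphi q)\|_2$. Hence $\|D_r(\varphi q)\|_2\le Cr^{(1+\nu)/2}$, and $\beta<(1+\nu)/2$.
\end{proof}

\subsection{Logarithmic time}

Where $u$ is H\"older continuous, as $q$ is by Lemma~\ref{lem:reg},
\[
 (J*u)'(t)=\lim_{r\to0}\Big(J(r)u(t)-\int_r^\infty u(t-t')\,\frac{dt'}{t'}\Big).
\]
Choose a \emph{center} $\tau$ and regard functions of $t<\tau$ as functions of $s=-\log(\tau-t)$. The substitution $t'=e^{-s}(e^y-1)$ gives $dt'/t'=\big(1+(e^y-1)^{-1}\big)dy$, and so
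\begin{equation}\label{Lambda}
 \Lambda u=su-\int_{-\infty}^su+Mu,\qquad
 Mu=-\big(\gamma+\tfrac{i\pi}2\big)u+\int_0^\infty\frac{u(s)-u(s-y)}{e^y-1}\,dy .
\end{equation}
From now on, primes on functions of $s$ denote $d/ds$. For $\Re z>-1$ we have $Me^{zs}=m(z)e^{zs}$, with
\[
 m(z)=\frac{\Gamma'(1+z)}{\Gamma(1+z)}-\frac{i\pi}2 .
\]
The reflection formula gives $\Im m(i\xi)=\frac\pi2(\coth\pi\xi-1)-\frac1{2\xi}$, that is,
\begin{equation}\label{planck}
 \boxed{\;\xi\,\Im m(i\xi)=\tfrac12\big(d(\xi)-1\big),\qquad d(\xi):=\frac{2\pi\xi}{e^{2\pi\xi}-1}>0 .\;}
\end{equation}
The function $d$ measures dissipation by radiation. It equals $1$ at $\xi=0$, grows linearly as $\xi\to-\infty$, and is exponentially small as $\xi\to+\infty$. We also use the standard bounds
\begin{equation}\label{mbounds}
 \Re m(z)\ge-C,\qquad |m'(z)|\le C(1+|z|)^{-1}\qquad(\Re z\ge-\tfrac12).
\end{equation}

\subsection{The singular profile}

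Put $n=1/(p-1)$, so that $np=n+1$. For $N\ge1$, let $Q$ be a smooth function that vanishes for $s\le0$ and satisfies
\begin{equation}\label{profile}
 Q(s)=\Big(\frac sp\Big)^n\Big(1+\sum_{j=1}^Nc_js^{-j}\Big)\qquad(s\ge1).
\end{equation}

\begin{prop}\label{prop:profile}
There is a unique complex sequence $(c_j)$, depending only on $p$, such that for every $N$ the residual $\varrho=\Lambda Q-f(Q)$ satisfies $\varrho'(s)=O(s^{n-N-1})$ as $s\to\infty$. Its first term is
\begin{equation}\label{c1}
 c_1=-n\gamma-\tfrac{i\pi}2\,n(n+1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Lambda}, $\varrho'=sQ'+MQ'-f(Q)'$. Taylor's formula under the integral defining $M$ gives the asymptotic expansion $MQ'\sim\sum_l m^{(l)}(0)Q^{(l+1)}/l!$. Since $f$ is homogeneous and real analytic away from $0$, it follows that $\varrho'\sim p^{-n}\sum_{j\ge0}e_js^{n-j}$. Here $e_0=n-(n+1)/p=0$, and for $1\le j\le N$,
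\[
 e_j=(n-j)c_j-(n+1-j)\Big(\Re c_j+\frac ip\Im c_j\Big)+b_j
    =-\Re c_j-\frac{ij}{n+1}\Im c_j+b_j,
\]
where $b_j$ depends only on $p,c_1,\dots,c_{j-1}$. Thus $e_j=0$ determines $c_j$. Finally, $b_1=n\,m(0)=-n(\gamma+i\pi/2)$.
\end{proof}

\section{Blow-up solutions and their asymptotics}\label{sec:law}

This section proves that the formal series describes every singularity.

\begin{theorem}\label{thm:law}
Let $p>1$, and let $(\phi_0,q_0)\in H^{1+\nu}(\R^2)\times\C$ be any datum for which $T<\infty$. Put $s=\log\frac1{T-t}$. There is a real number $\theta_*$ with the following properties.

\smallskip\noindent
{\bfseries 1.}\ For every $N$, as $t\to T$,
\[
 q(t)=e^{i\theta_*}\Big(\frac sp\Big)^{\frac1{p-1}}\Big(1+\sum_{j=1}^Nc_js^{-j}+O(s^{-N-1})\Big).
\]
{\bfseries 2.}\ In particular,
\[
 p|q(t)|^{p-1}=s-\gamma+O(s^{-1}),\qquad \arg q(t)=\theta_*-\frac{\pi p}{2(p-1)^2\,s}+O(s^{-2}).
\]
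{\bfseries 3.}\ The field $\psi(t)$ converges in $L^2(\R^2)$ as $t\to T$, and its limit satisfies
\[
 \psi(x,T)=(p-1)\,e^{i\theta_*}\Big(\frac2p\log\frac1{|x|}\Big)^{\frac p{p-1}}
 \Big(1+O\Big(\frac1{|\log|x||}\Big)\Big)\qquad(x\to0).
\]
\end{theorem}

The plan is as follows. At a time when $|q|$ is large, we choose the center and phase of the profile so that it passes exactly through the current value of $q$. The deviation then vanishes at that time, and energy identities for it have no boundary term. A first identity, valid for deviations of any size, shows that the past of $q$ is close to the profile in the mean. This confines $q$ to a thin sector, which in turn makes large deviations rare. A second identity then gives closeness to all orders. Finally, the fitted center is shown to be almost independent of the time of fitting, so that it predicts $T$.

\subsection{The deviation from a fitted profile}

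Fix an integer $N\ge n+3$ and a reference time $T_0>0$. We will take $T_0=T$ for Theorem~\ref{thm:law}. Fix also a large number $a$, depending only on $p$, $N$ and $T_0$. We require that $e^{-a}<T_0/4$, that $|Q|$ be positive and strictly increasing on $[a-1,\infty)$, and that $a$ be large enough for the proof of Proposition~\ref{prop:coarse}. We consider any solution such that
\begin{equation}\label{H}
 T>T_0-e^{-a-5},\qquad \|\phi_0\|_{H^{1+\nu}}+\sup_{[0,\,T_0-e^{-a-5}]}|q|\le B .
\end{equation}
\emph{Until the end of the proof of Proposition~\ref{prop:trap}, all constants and thresholds depend only on $p,\nu,N,T_0$ and $B$.}

Call a time $t<T$ \emph{admissible} if $|t-T_0|\le e^{-a-6}$ and $|q(t)|\ge|Q(a+6)|$. For such $t$, define $S(t)\ge a+6$, $\theta(t)$ and $\tau(t)$ by
\begin{equation}\label{fit}
 \boxed{\;q(t)=e^{i\theta(t)}Q(S(t)),\qquad \tau(t)=t+e^{-S(t)}.\;}
\end{equation}
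Parts 1 and 2 of the theorem will follow from the next statement.

\begin{prop}\label{prop:trap}
Assume \eqref{H}. There is $S_*$ such that, if $t_1$ is admissible, $|t_1-T_0|\le e^{-a-8}$ and $S=S(t_1)\ge S_*$, then $T<\infty$. Moreover $S(t)\to\infty$ and $e^{i\theta(t)}$ has a limit $e^{i\theta_*}$ as $t\to T$, and
\[
 |T-\tau(t_1)|\le Ce^{-S}S^{1-N},\qquad |e^{i\theta(t_1)}-e^{i\theta_*}|\le CS^{1-N}.
\]
\end{prop}

Fix an admissible $t_1$ and use the center $\tau=\tau(t_1)$, so that $t_1$ corresponds to $s=S:=S(t_1)$. Multiplying the solution by a constant phase, assume $\theta(t_1)=0$. Let $\vartheta$ be smooth and real, equal to $0$ for $s\le a$ and to $1$ for $s\ge a+1$. Define the \emph{deviation}
\[
 \eta=\vartheta\,(q-Q)\quad(s\le S),\qquad \eta=0\quad(s>S).
\]
Because $\eta(S)=0$ and $\frac12<\beta<1$, Lemma~\ref{lem:reg} gives $\eta\in H^\beta(\R)$. The range $a\le s\le a+3$ corresponds to times in $[T_0/2,\,T_0-e^{-a-4}]$. So the same lemma gives $\|\eta\|_{H^\beta(-\infty,a+3)}\le C$.

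Write $z\cdot w=\Re z\bar w$ and $F(z)=|z|^{p+1}/(p+1)$, so that $f=\nabla F$. The relative potential and its two gradients are
\begin{gather*}
 E=F(Q+\eta)-F(Q)-f(Q)\cdot\eta,\\
 E_\eta=f(Q+\eta)-f(Q),\qquad E_Q=f(Q+\eta)-f(Q)-Df(Q)\eta .
\end{gather*}
They satisfy
\begin{gather}
 Q\cdot E_Q+\eta\cdot E_\eta=(p+1)E,\qquad E\ge\tfrac12|Q|^{p-1}|\eta|^2,\label{euler}\\
 E\asymp|Q|^{p-1}|\eta|^2+|\eta|^{p+1},\qquad |Q||E_Q|+|\eta||E_\eta|\le CE .\label{Ebounds}
\end{gather}
The first relation is Euler's identity. The second holds because $F$ is a convex function of $|z|^2$. For \eqref{Ebounds}, reduce to $|Q|=1$ by homogeneity. Then use Taylor's formula for small $\eta$, the growth of $F$ for large $\eta$, and \eqref{euler} in between.

The deviation solves
\begin{equation}\label{dev}
 \Lambda\eta-E_\eta=h+R+R_0\quad(s<S),\qquad
 h(s)=\vartheta(s)\big(g_0(\tau-e^{-s})-g_0(\tau)\big),
\end{equation}
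where $R$ is smooth and supported in $[a,\infty)$, and
\begin{equation}\label{Rbounds}
 |R|\le C,\qquad |R'|\le Cs^{n-N-1},\qquad
 \operatorname{supp}R_0\subset[a,a+2],\qquad\|R_0\|_{H^{1/2}}\le C.
\end{equation}
Indeed, for $a+\frac32\le s<S$, equations \eqref{charge} and \eqref{Lambda} show that $\Lambda\eta-E_\eta-h$ equals
\[
 g_0(\tau)+q_0g_1(\tau-e^{-s})-\varrho(s)
 +\int_{-\infty}^{a+1}\frac{(1-\vartheta(y))\,(q-Q)(y)}{1-e^{y-s}}\,dy .
\]
The derivative of this expression is $-\varrho'+O(e^{-s})$. Let $R$ be its product with a cutoff that rises from $0$ to $1$ on $[a+\frac32,a+2]$, and let $R_0$ be the remainder in \eqref{dev}. The symbol of $M$ grows only logarithmically, so the bound on $R_0$ follows from the local $H^\beta$ bound on $\eta$.

We will pair \eqref{dev} with functions $\chi_1\eta'+\chi_2\eta$, where the $\chi_j$ are smooth and real, using $\langle u,v\rangle=\int u\cdot v\,ds$. These functions are in $H^{-1/2}$ and are supported in $[a,S]$. Each term of \eqref{dev}, continued past $S$ by its defining formula, is locally in $H^{1/2}$. The pairing is therefore justified by translating the test function to the left and passing to the limit. For smooth real $\chi$ we also have the chain rule
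\begin{equation}\label{chain}
 -\langle E_\eta,\chi\eta'\rangle=\int\big(\chi'E+\chi\,Q'\cdot E_Q\big)\,ds .
\end{equation}
To prove it, mollify $\eta$. The corresponding functions $E_\eta$ converge uniformly and are bounded in $H^\beta$, so they converge in $H^{1/2}$.

\subsection{Dissipation and the incident field}

Let $\|\cdot\|$ be the norm of $L^2(ds)$, and put $\hat u(\xi)=\int e^{-i\xi s}u\,ds$. Define
\[
 \D[u]=\frac1{2\pi}\int d(\xi)|\hat u(\xi)|^2d\xi,\qquad \|u\|_X^2=\|u\|^2+\D[u].
\]
This norm controls half a derivative at negative frequencies and no derivative at positive ones. It suffices for the incident field, because $g_0$ has only negative frequencies.

\begin{lemma}\label{lem:incident}
Let $\zeta=s^{-k}$ with $0\le k\le n$, or $\zeta=e^{\mu s}$ with $0\le\mu\le\nu/8$. Then, for $u\in H^\beta(\R)$,
\[
 |\langle\zeta h,u'\rangle|+|\langle\zeta h,u\rangle|\le C\|u\|_X .
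\]
\end{lemma}

\begin{proof}
Put $\varpi(\xi)=(1+\xi^2)/(1+d(\xi))$. It is enough to bound $\int\varpi|\widehat{\zeta h}|^2$. Let
\[
 h_1(s)=e^{\nu s/4}\big(g_0(\tau-e^{-s})-g_0(\tau)\big).
\]
By \eqref{incident} and the Cauchy--Schwarz inequality, $g_0$ is bounded and H\"older continuous of order $\nu/2$ on $\Im t\le0$, and it is holomorphic in the interior. Hence $h_1$ is holomorphic for $-\pi<\Im s<0$, with $|h_1|\le Ce^{-\nu|\Re s|/4}$. Moving the contour to $\Im s=-1$ gives $|\hat h_1(\xi)|\le Ce^{-\xi}$ for $\xi>0$.

By a change of variable, the Gagliardo seminorm of order $r$ of $g_0(\tau-e^{-s})$ on $[j,j+2]$ is at most $Ce^{-j(r-1/2)}\|g_0\|_{H^r}$. Take $r=(1+\nu)/2$ for $j\ge0$ and $r=1/2$ for $j<0$. This gives $\|h_1\|_{H^{1/2}(j,j+2)}\le Ce^{-\nu|j|/4}$, and so $\|h_1\|_{H^{1/2}(\R)}\le C$. The two bounds together give $\int\varpi|\hat h_1|^2\le C$.

Finally, $\zeta h=(\vartheta\zeta e^{-\nu s/4})\,h_1$, and the first factor lies in a bounded set of Schwartz functions. Since $\varpi(\xi+\xi_1)\le C\varpi(\xi)(1+|\xi_1|)^3$, Young's inequality completes the proof.
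\end{proof}

\subsection{A coarse estimate for deviations of any size}

\begin{prop}\label{prop:coarse}
There is $\eps\in(0,\min(n,1))$, depending only on $p$, such that for every admissible $t_1$,
\[
 \|s^{\eps-n}\eta\|_X^2+\int s^{2\eps-2n-1}E\,ds\le C .
\]
\end{prop}

\begin{proof}
Put $k=n-\eps$, $u=s^{-k}\eta$ and $\mathcal N=\int s^{-2k-1}E\,ds$. We pair \eqref{dev} with $s^{-k}u'$. Let $\alpha>0$ be a small number, to be chosen in terms of $p$.

\medskip\noindent
{\bfseries\slshape The linear terms.}\
By \eqref{Lambda}, $s^{-k}\Lambda\eta=su+Mu+Ku-s^{-k}\int_a^s\eta$, where
\[
 Ku(s)=\int_a^s\kappa(s,y)u(y)\,dy,\qquad
 \kappa(s,y)=\frac1s\cdot\frac{1-(y/s)^k}{1-y/s}\cdot\frac{s-y}{e^{s-y}-1}.
\]
We have $|\kappa|+|\partial_s\kappa|\le C_ps^{-1}e^{-(s-y)/2}$. Thus $|\langle Ku,u'\rangle|=|\langle(Ku)',u\rangle|\le\alpha\|u\|^2$ if $a$ is large. By \eqref{planck} and integration by parts, the other three terms give
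\begin{gather*}
 \langle su,u'\rangle=-\tfrac12\|u\|^2,\qquad
 \langle Mu,u'\rangle=\tfrac12\D[u]-\tfrac12\|u\|^2,\\
 -\Big\langle s^{-k}\!\int_a^s\eta,\;u'\Big\rangle=\|u\|^2-k\langle\Hy u,u\rangle,\qquad
 \Hy u:=s^{-k-1}\!\int_0^sy^ku(y)\,dy .
\end{gather*}
Their sum is $\frac12\D[u]-k\langle\Hy u,u\rangle$.

\medskip\noindent
{\bfseries\slshape The Hardy term.}\
This term has the unfavorable sign, but it sees only low frequencies. From $u=s(\Hy u)'+(k+1)\Hy u$ we get
\[
 \langle\Hy u,u\rangle=(k+\tfrac12)\|\Hy u\|^2,\qquad \|\Hy u\|\le(k+\tfrac12)^{-1}\|u\|,
\]
and these hold for any $L^2$ function with compact support in $(0,\infty)$. Let $b=L^{-1}1_{[0,L]}$. Since $d(0)=1$, we can fix $L$ so large that $|\hat b|^2\le\min(1,d)+\alpha$. Write $u=u*b+v'$, where $v=u*\big((1-s/L)1_{[0,L]}\big)$. Then $v$ is supported in $[a,\infty)$ and $\|v\|\le L\|u\|/2$. The identity $\Hy v'=v/s-k\Hy(v/s)$ gives $\|\Hy v'\|\le L\|u\|/a$. Since $k/(k+\frac12)\le n/(n+\frac12)=2/(p+1)$, we obtain for large $a$
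\[
 k\langle\Hy u,u\rangle\le\frac2{p+1}\cdot\frac1{2\pi}\int\min(1,d)\,|\hat u|^2d\xi+2\alpha\|u\|^2 .
\]

\medskip\noindent
{\bfseries\slshape The nonlinear term.}\
By \eqref{chain},
\[
 -\langle E_\eta,s^{-k}u'\rangle=\int s^{-2k-1}\big[\,sQ'\cdot E_Q+k(\eta\cdot E_\eta-2E)\big]\,ds .
\]
If $sQ'$ is replaced by $nQ$ and $k$ by $n$, Euler's identity turns the bracket into $n(p-1)E=E$. Since $sQ'=nQ(1+O(1/s))$, \eqref{Ebounds} shows that the error in this replacement is at most $\alpha E$ when $\eps$ is small and $a$ is large. So the nonlinear term is at least $(1-\alpha)\mathcal N$, whatever the size of $\eta$. By \eqref{euler} and $|Q|^{p-1}=s/p+O(1)$, we also have $\mathcal N\ge(\frac1{2p}-\alpha)\|u\|^2$ for large $a$.

\medskip\noindent
{\bfseries\slshape The balance.}\
Adding the contributions, we find
\[
 \langle\Lambda\eta-E_\eta,s^{-k}u'\rangle\ge\alpha\mathcal N+\frac1{2\pi}\int
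 \Big[\frac d2+\frac1{2p}-\frac{2\min(1,d)}{p+1}-5\alpha\Big]|\hat u|^2d\xi .
\]
For $\alpha=0$ the bracket is a piecewise linear function of $d$. It equals $\frac1{2p}$ at $d=0$, equals $\frac{(p-1)^2}{2p(p+1)}$ at $d=1$, and has slope $\frac12$ for $d>1$. For small $\alpha$ it is therefore at least $c(1+d)$, with $c>0$. By Lemma~\ref{lem:incident} and \eqref{Rbounds}, the right side of \eqref{dev} contributes at most $C\|u\|_X+C$. Hence $c\|u\|_X^2+\alpha\mathcal N\le C\|u\|_X+C$.
\end{proof}

\subsection{Large deviations are rare}

The coarse estimate allows short spikes with positive frequencies. To control them, we apply that estimate at the time of each spike.

\begin{lemma}\label{lem:spikes}
Let $t_1$ be admissible, with $|t_1-T_0|\le e^{-a-7}$ and $S$ sufficiently large. Put $Z=\{s\in[S/2,S]:|\eta(s)|>S^{n-\eps/4}\}$. Then $\int_ZE\,ds\le CS^{2n-2N}$.
\end{lemma}

\begin{proof}
We first show that
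\begin{equation}\label{sector}
 |\Im\eta(s)|\le CS^{-\eps/2}\big(S^n+|\eta(s)|\big)\qquad(S/4\le s\le S).
\end{equation}
Let $t_0$ be the time corresponding to $s$, and put $\sigma=\sqrt S$. Then $0\le t_1-t_0\le e^{-\sigma}$. Note that $\Im Q(s)=O(S^{n-1})$. If $|q(t_0)|<|Q(\sigma)|$, then $q(t_0)=O(S^{n/2})$ and \eqref{sector} holds.

Otherwise $t_0$ is admissible and $S(t_0)\ge\sigma$. On the interval $I=[t_0-2e^{-\sigma},\,t_0-e^{-\sigma}]$, both logarithmic times $s_j=-\log(\tau(t_j)-t)$, $j=0,1$, lie in $[\sigma-2,\sigma]$. Thus $Q(s_j)=Q(\sigma)+O(\sigma^{n-1})$ there. By Proposition~\ref{prop:coarse} at $t_j$, the root mean square of $q-e^{i\theta(t_j)}Q(\sigma)$ over $I$ is $O(\sigma^{n-\eps})$ for both $j$. Therefore $|e^{i\theta(t_0)}-1|\le C\sigma^{-\eps}$. Since $\arg Q(S(t_0))=O(1/\sigma)$, we get $|\Im q(t_0)|\le C\sigma^{-\eps}|q(t_0)|$. This proves \eqref{sector}.

Next take $\varphi\in C_c^\infty(\frac14,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac12,1]$. Put
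\[
 U=S^{-n}\varphi(s/S)\,\eta,\qquad \lambda=S^{-\eps/2}.
\]
Then $U=S^{-\eps}\varphi_1(s/S)\,s^{\eps-n}\eta$ for a fixed $\varphi_1\in C_c^\infty$. Multiplication by $\varphi_1(s/S)$ is bounded on $X$ uniformly in $S\ge1$, because $1+d(\xi+\xi_1)\le C(1+d(\xi))(1+|\xi_1|)$. Hence $\|U\|_X\le C\lambda$. By \eqref{sector}, $|\Im U|\le\min(|U|,C\lambda)+C\lambda|U|$. For $2\le r<\infty$ it follows that
\[
 \|\Im U\|_{L^r}\le C\lambda+C\lambda\|U\|_{L^r}.
\]
Let $\Pi_\pm$ be the projections onto positive and negative frequencies. Then
\[
 U=2i\,\Pi_+\Im U+\overline{\Pi_-U}+\Pi_-U .
\]
By M.~Riesz's theorem, $\Pi_+$ is bounded on $L^r$. By Sobolev's inequality,
$\|\Pi_-U\|_{L^r}\le C_r\|\Pi_-U\|_{H^{1/2}}\le C_r\|U\|_X$. Thus $\|U\|_{L^r}\le C_r\lambda+C_r\lambda\|U\|_{L^r}$. This norm is finite, so $\|U\|_{L^r}\le C_r\lambda$ for large $S$.

On $Z$ we have $|U|>\lambda^{1/2}$. For $r\ge p+1$, \eqref{Ebounds} now gives
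\[
 \int_ZE\le CS^{2n+1}\int_Z\big(|U|^2+|U|^{p+1}\big)
 \le CS^{2n+1}\lambda^{-r/2}\|U\|_{L^r}^r\le C_rS^{2n+1-\eps r/4}.
\]
It remains to fix $r$ so that $\eps r/4\ge2N+1$.
\end{proof}

\subsection{An estimate to all orders}

\begin{prop}\label{prop:fine}
If $t_1$ is admissible, $|t_1-T_0|\le e^{-a-7}$ and $S$ is sufficiently large, then
\[
 \int_{S-3}^S|\eta|^2ds\le CS^{2n-2N}.
\]
\end{prop}

\begin{proof}
This time the weight increases. Put
\[
 \mu=S^{-1+\eps/8},\qquad \zeta=e^{\mu(s-S)},\qquad u=\zeta\eta,
\]
and note that $e^{-\mu S}$ decays faster than any power of $S$. Pair \eqref{dev} with $(\zeta^2\eta)'=\zeta(u'+\mu u)$. The first two terms of \eqref{Lambda} give
\[
 \langle su,u'+\mu u\rangle=-\tfrac12\|u\|^2+\mu\int s|u|^2ds,\qquad
 -\Big\langle\int_a^s\eta,\;(\zeta^2\eta)'\Big\rangle=\|u\|^2 .
\]
The Fourier transform of $\zeta M\eta$ is $m(i\xi-\mu)\hat u$. By \eqref{planck} and \eqref{mbounds}, the third term gives a quadratic form with symbol
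\[
 \xi\Im m(i\xi-\mu)+\mu\Re m(i\xi-\mu)\ge\tfrac12\big(d(\xi)-1\big)-C\mu .
\]
Using \eqref{chain} for the nonlinear term, we obtain
\begin{equation}\label{second}
 \tfrac12\D[u]-C\mu\|u\|^2+\int\zeta^2W\,ds\le\big\langle h+R+R_0,\;(\zeta^2\eta)'\big\rangle,
\end{equation}
where
\[
 W=Q'\cdot E_Q+\mu\big(s|\eta|^2+2E-2\,\eta\cdot E_\eta\big).
\]

\medskip\noindent
{\bfseries\slshape Case $s\in[S/2,S]\setminus Z$.}\
Here $|\eta|\le CS^{-\eps/4}|Q|$, and we use Taylor's formula. The Hessian form $V=\eta\cdot Df(Q)\eta$ has eigenvalues $|Q|^{p-1}$ and $p|Q|^{p-1}$, so
\[
 (s/p-C)|\eta|^2\le V\le(s+C)|\eta|^2 .
\]
Up to errors $O(S^{1-\eps/4}|\eta|^2)$, we have $2E=V$ and $\eta\cdot E_\eta=V$. By \eqref{euler}, $Q\cdot E_Q=\frac12(p-1)V$ with the same error. Using $sQ'=nQ(1+O(1/s))$ and $\mu S^{1-\eps/4}=S^{-\eps/8}$, we conclude that for large $S$
\[
 W=\frac V{2s}+\mu\big(s|\eta|^2-V\big)+O\big(S^{-\eps/8}|\eta|^2\big)\ge\frac{|\eta|^2}{4p}.
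\]

\medskip\noindent
{\bfseries\slshape Case $s\in Z$ or $a\le s\le S/2$.}\
By \eqref{Ebounds}, $|W|+|\eta|^2\le CE$. Lemma~\ref{lem:spikes} bounds $\int_Z\zeta^2E$ by $CS^{2n-2N}$. For $s\le S/2$ we have $\zeta^2\le e^{-\mu S}$, so Proposition~\ref{prop:coarse} gives the same bound for $\int_a^{S/2}\zeta^2E$.

\medskip
The left side of \eqref{second} is therefore at least $c\|u\|_X^2-CS^{2n-2N}$. On the right, $h$ contributes at most $Ce^{-\mu S}\|u\|_X$ by Lemma~\ref{lem:incident}, and $R_0$ at most $Ce^{-2\mu S}$. The contribution of $R$ is $-\langle\zeta R',u\rangle\le CS^{n-N}\|u\|$. Hence $\|u\|_X\le CS^{n-N}$. Since $\zeta\ge e^{-3}$ on $[S-3,S]$, the proposition follows.
\end{proof}

\subsection{Proof of the universal law}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
Put $\ell=e^{-S}$. Consider any $t_2\in[t_1,T)$ with
\begin{equation}\label{range}
 t_2-t_1\le2\ell,\qquad |S(t_2)-S|\le1 .
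\end{equation}
If $S_*$ is large, Proposition~\ref{prop:fine} applies at both $t_1$ and $t_2$. On $I=[t_1-\ell,t_1]$, the logarithmic times $s_j=-\log(\tau(t_j)-t)$ lie in $[S(t_j)-3,S(t_j)]$. So the root mean square over $I$ of
\[
 e^{i\theta(t_1)}Q(s_1)-e^{i\theta(t_2)}Q(s_2)
\]
is $O(S^{n-N})$. On $I$ we have $|s_1-s_2|\asymp|\tau(t_1)-\tau(t_2)|/\ell$. In the relevant range of $s$, both $|Q|'$ and $|Q'|$ are comparable to $S^{n-1}$. Comparing first the moduli and then the phases gives
\begin{equation}\label{step}
 |\tau(t_2)-\tau(t_1)|\le C\ell S^{1-N},\qquad |e^{i\theta(t_2)}-e^{i\theta(t_1)}|\le CS^{-N}.
\end{equation}Take $S_*$ so large that the first bound is at most $\ell/10$. Since $\tau(t_1)=t_1+\ell$, it says that
\[
 (t_2-t_1)+e^{-S(t_2)}\le1.1\,\ell .
\]

Now increase $t_2$ from $t_1$ for as long as \eqref{range} holds. The last inequality excludes both $t_2-t_1=2\ell$ and $S(t_2)=S-1$. Nor can $t_2$ reach $T$, because $q$ is bounded under \eqref{range}. So there is a first time $t_2\le t_1+1.1\,\ell$ at which $S(t_2)=S+1$.

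Repeating the argument gives times $t_j$ with
\[
 S(t_j)=S+j-1,\qquad 0<t_{j+1}-t_j\le1.1\,e^{-S(t_j)} .
\]
All times used lie in $[t_1,t_1+4\ell]$, so Proposition~\ref{prop:fine} continues to apply. The $t_j$ converge and $|q(t_j)|\to\infty$, so their limit is $T$, and $T<\infty$. On $[t_j,t_{j+1}]$ we have $S(t)\ge S(t_j)-1$, and \eqref{step} holds with $(t_j,t)$ in place of $(t_1,t_2)$. Thus $S(t)\to\infty$ and $\tau(t)\to T$. Summing \eqref{step} over $j$ gives the convergence of the phase and the two stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Take $T_0=T$, so that \eqref{H} holds for some $B$. Since $q$ is unbounded near $T$, Proposition~\ref{prop:trap} applies at some time. Then $S(t)\to\infty$, so it applies at all times sufficiently close to $T$. It gives
\[
 S(t)=s+O(s^{1-N}),\qquad e^{i\theta(t)}=e^{i\theta_*}+O(s^{1-N}),\qquad s=\log\tfrac1{T-t}.
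\]
By \eqref{fit},
\begin{equation}\label{final}
 q(t)=e^{i\theta_*}Q(s)+O(s^{n+1-N}).
\end{equation}
The number $e^{i\theta_*}=\lim q/|q|$ does not depend on $N$, and $N$ is arbitrarily large. This proves part~1, and part~2 follows from \eqref{c1}.

For part~3, the Fourier transform of $e^{-it\Delta}\psi(t)$ at $\xi\in\R^2$ is $\hat\psi_0(\xi)+4\pi i\int_0^te^{i|\xi|^2t'}q(t')\,dt'$. Since $q\in L^2(0,T)$, Plancherel's theorem in the variable $|\xi|^2$ shows that it converges in $L^2$ as $t\to T$. With $L=\log(4/|x|^2)$, the explicit free kernel then gives
\[
 \psi(x,T)=(e^{iT\Delta}\psi_0)(x)+\int_{-\log T}^\infty\exp\big(ie^{s-L}\big)\,q(T-e^{-s})\,ds .
\]
The first term is bounded, because $\hat\phi_0\in L^1$ and $G\in L^1$. The error in \eqref{final} is integrable in $s$, so it contributes $O(1)$. For the term $e^{i\theta_*}Q$, one integration by parts shows that the integral over $s>L$ converges and is $O(L^n)$. For $s<L$ the exponential is $1+O(e^{s-L})$. Hence
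\[
 \psi(x,T)=e^{i\theta_*}\int_0^LQ\,ds+O(L^n)=(p-1)\,e^{i\theta_*}(L/p)^{n+1}+O(L^n).\qedhere
\]
\end{proof}

\section{Stability of blow-up}\label{sec:stability}

Proposition~\ref{prop:trap} does not assume that the solution blows up, and its constants are uniform under \eqref{H}. This yields nonlinear stability.

\begin{theorem}\label{thm:stable}
Let $p>1$ and $0<\nu<1$.

\smallskip\noindent
{\bfseries 1.}\ The set of data with $T<\infty$ is open in $H^{1+\nu}(\R^2)\times\C$.

\smallskip\noindent
{\bfseries 2.}\ On this set, the time $T$ and the phase $e^{i\theta_*}$ are continuous functions of the data.
\end{theorem}

\begin{proof}
Let $q$ blow up at time $T$. Put $T_0=T$, fix $N$, and choose $B$ so that \eqref{H} holds with strict inequality. Choose $t_1$ so close to $T$ that $|t_1-T_0|\le e^{-a-8}$ and $S=S(t_1)\ge S_*+1$.

As the data converge to those of $q$, the corresponding charges $\tilde q$ converge to $q$ uniformly on $[0,t_1]$. Eventually, therefore, $\tilde q$ satisfies \eqref{H} with the same $T_0$ and $B$, and its fitted parameters \eqref{fit} at $t_1$ converge to those of $q$. Proposition~\ref{prop:trap}, applied to both solutions, gives $\tilde T<\infty$ and
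\[
 \limsup|\tilde T-T|\le2Ce^{-S}S^{1-N},\qquad
 \limsup|e^{i\tilde\theta_*}-e^{i\theta_*}|\le2CS^{1-N}.
\]
Letting $t_1\to T$, so that $S\to\infty$, completes the proof.
\end{proof}

\section{Discussion of the mechanism and related models}\label{sec:discussion}

In \cite{CCT,ACCT} the boundary condition is normalized as $\psi=\frac q{2\pi}\log\frac1{|x|}-\kappa_0|q|^{p-1}q+o(1)$, with a coupling constant $\kappa_0>0$. Passing to \eqref{model} multiplies time by $4e^{-2\gamma}$ and $|q|^{p-1}$ by $4\pi\kappa_0$. In those units the law reads
\[
 4\pi\kappa_0\,p\,|q(t)|^{p-1}=\log\frac1{T-t}+\gamma-2\log2+o(1).
\]

This singularity differs from those of \cite{HL1,HL2} on the line, which are either self-similar or concentrate a standing wave. A standing wave of \eqref{model} with charge $q$ has frequency $e^{|q|^{p-1}}$. The time remaining before blow-up, of order $e^{-p|q|^{p-1}}$, is a vanishing fraction of its period. Accordingly the phase freezes, and by part~3 of Theorem~\ref{thm:law} no mass concentrates.

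A closer analogue is a rarefaction wave. Without the incident field, differentiating \eqref{charge} in logarithmic time gives
\[
 f(q)'-sq'=Mq' .
\]
The left side is the equation for self-similar solutions, with speed $s$, of the conservation law with flux $f$. This is a system of the type studied by Keyfitz and Kranzer~\cite{KK}. Its characteristic speeds are $|q|^{p-1}$ and $p|q|^{p-1}$, and the leading term of $Q$ is the centered rarefaction of the faster family. The memory term plays a role like that of the self-similar viscosity of Dafermos~\cite{Daf73}.

The methods have corresponding origins. The charge equation is from \cite{AT,CCT}. The treatment of a deviation through a dissipative kernel at the scatterer follows~\cite{SV}. Logarithmic time with a movable center is familiar from Giga and Kohn~\cite{GK}. Pairing a convolution equation with the derivative of its solution is the device of Popov~\cite{Popov}, and the use of $E$ is the relative entropy method of Dafermos~\cite{Daf79} and DiPerna~\cite{DiP}. The difficulty specific to the present problem is that radiation damps only one sign of frequency. Lemma~\ref{lem:spikes} recovers control of the other sign from the confinement of the phase.

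The hypothesis $\nu>0$ makes the oscillation of the incident field exponentially small in $s$, while the profile changes at the rate $s^{n-1}$. We make no claim for data that lie only in the energy space, $\nu=0$. The well-posedness theorem of~\cite{CCT} also requires more than finite energy.

\end{document}
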